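\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\g{{\mathfrak g}}
\newcommand\m{{\mathfrak m}}
\newcommand\n{{\mathfrak n}}
\newcommand\p{{\mathfrak p}}
\newcommand\rr{{\mathfrak r}}
\newcommand\gl{{\mathfrak{gl}}}
\newcommand\der{{\mathfrak{der}}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of prolongation rigidity for sub-free Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\m$ be a fundamental graded nilpotent Lie algebra, and let $\g_0\subset\der_0(\m)$ act irreducibly on $\g_{-1}$.
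Kruglikov showed that $\pr_+(\m,\g_0)=0$ unless $\m$ comes from a maximal parabolic subalgebra of a simple Lie algebra.
We give a short self-contained proof, over $\R$ and over $\C$. One application of Lie's theorem replaces the finiteness
criteria of Tanaka and Spencer, and one trace computation replaces the analysis of the Levi factor.
\end{abstract}

\maketitle

%%%%%
\section{Statement of the Problem and the Theorems}\label{S1}

Let $\m=\g_{-s}\oplus\dots\oplus\g_{-1}$ be a nonzero finite-dimensional graded nilpotent Lie algebra (GNLA) over $\R$ or $\C$.
We always assume that $\m$ is \emph{fundamental}: it is generated by $\g_{-1}$, and no nonzero element of $\g_{-1}$ is central.
In particular, $[\m,\m]=\g_{\le-2}\ne0$.

A graded Lie algebra $\g=\bigoplus_{k\ge-s}\g_k$ with negative part $\m$ is \emph{transitive} if
\begin{equation}\label{T}
[\g_{-1},x]\ne0\quad\text{for all nonzero }x\in\g_k,\ k\ge0.
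\end{equation}
Then $\g_0$ is a subalgebra of the algebra $\der_0(\m)$ of degree zero derivations, and $\g_k$ embeds into
$\Hom(\g_{-1},\g_{k-1})$ for $k\ge0$. So every $\g_k$ is finite-dimensional, and $\g_1=0$ forces $\g_+=\bigoplus_{k>0}\g_k$ to vanish.
The Tanaka prolongation $\pr(\m,\g_0)$ is the largest transitive algebra with given $\m$ and $\g_0$, see \cite{T}.
For $\g_0=\der_0(\m)$ it is denoted by $\pr(\m)$. The prolongation has \emph{finite type} if it is finite-dimensional.
\emph{Prolongation rigidity} means that its positive part $\pr_+$ is zero.

The obstructions to rigidity come from simple Lie algebras. If $\g$ is finite-dimensional, simple and graded,
then $\p=\g_{\ge0}$ is a parabolic subalgebra. One can choose simple roots (simple restricted roots over $\R$)
of nonnegative degree, and those of positive degree are called crossed. The subalgebra $\p$ is maximal exactly when
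one root is crossed, see \cite[\S3]{Ym} and \cite[\S VII.7]{Kn}. We write $\p_i$ if this is the $i$-th root in Bourbaki's numbering.

For instance, the negative parts for $(C_r,\p_1)$, $r\ge2$, are the \emph{Heisenberg algebras}, that is,
the fundamental GNLA with $s=2$ and $\dim\g_{-2}=1$. Over $\R$ we also use this name for complex Heisenberg algebras
regarded as real. They arise in the same way from the maximal parabolic subalgebra $\p_1$ of the real simple Lie algebra
$\mathfrak{sp}(2r,\C)$.

\begin{definition}[\cite{K}]
Given a subalgebra $\g_0\subset\der_0(\m)$, the algebra $\m$ is \emph{$\g_0$ sub-free} if $\g_{-1}$ is an irreducible
$\g_0$-module over the ground field. It is \emph{sub-free} if $\der_0(\m)=\gl(\g_{-1})$.
\end{definition}

Our purpose is to reprove the two theorems of Kruglikov \cite{K}. The second is the general one, and we deduce the first from it.

\begin{theorem}\label{Th1}
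Let $\m$ be sub-free and $n=\dim\g_{-1}$. If $\pr_+(\m)\ne0$, then $\m$ is the negative part for $(B_n,\p_n)$
or for $(G_2,\p_1)$. Over $\R$ the split forms are meant.
\end{theorem}

\begin{theorem}\label{Th2}
Let $\m$ be $\g_0$ sub-free and $\g=\pr(\m,\g_0)$. If $\g_+\neq0$, then $\m$ is the negative part of the grading
of a simple Lie algebra defined by a maximal parabolic subalgebra. More precisely, one of the following holds:
\begin{itemize}
\item[(a)] $\dim\g=\infty$ and $\m$ is a Heisenberg algebra;
\item[(b)] $\g$ is finite-dimensional and simple, and $\g_{\ge0}$ is a maximal parabolic subalgebra.
\end{itemize}
\end{theorem}

Free GNLA were treated by Warhurst \cite{W}. Yatsui \cite{Yt} obtained the complex version of that result from
the Morimoto--Tanaka classification of infinite-dimensional irreducible transitive algebras \cite{MT}.
The proof in \cite{K} has two stages. Infinite type is handled by the rank one criterion and the structure of
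irreducible reductive linear algebras. Finite type is handled by a result of Yatsui on the Levi factor.
The rank one criterion (see \cite{DR}) itself combines two theorems: Tanaka's reduction to the case of abelian $\m$
\cite[\S11]{T}, and Spencer's criterion for that case \cite{S}. An exposition through associated primes is given in \cite{MMN}.
Doubrov and Zelenko \cite[\S2.3]{DZ}, following Naruki, recently gave a short proof of the reduction by means of modules over
a principal ideal domain, and they quote Spencer's criterion.

We keep the division into infinite and finite type, but use none of these results.
The main point is Lemma \ref{L1}, which finds the rank one element directly, as a component of a common eigenvector of $\m$.
The remaining two lemmas are equally short, and they need neither the reductivity of $\g_0$ nor a Levi decomposition.
Besides the above description of parabolic subalgebras, Theorem \ref{Th2} relies only on Lie's theorem and on the facts that
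a semisimple Lie algebra is perfect, is the sum of its simple ideals, and has only inner derivations.
For Theorem \ref{Th1} we also read off one Dynkin diagram.
The antecedents of each lemma are indicated after its proof.

%%%%%
\section{Prolongations of infinite type}\label{S2}

\begin{lemma}\label{L1}
Let $\g$ be a complex transitive algebra with $\dim\g=\infty$. Then $\dim[\m,p]\le1$ for some nonzero $p\in\g_{-1}$.
\end{lemma}

\begin{proof}
Take a homogeneous basis $z_1,\dots,z_d$ of $\m$, listed from degree $-s$ up to degree $-1$. Then
$[\m,z_i]\subset\langle z_1,\dots,z_{i-1}\rangle$, so the centralizer $C^i$ of $z_1,\dots,z_i$ in $\g$ is a graded $\m$-submodule.
We have $C^0=\g$, while $C^d\subset\m$ by \eqref{T}. Hence there is an $i$ such that $X=C^{i-1}$ is infinite-dimensional and
$C^i$ is finite-dimensional. Put $z=z_i$ and let $-j$ be its degree. On $X$ the operator $\ad z$ commutes with $\m$
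and has the finite-dimensional kernel $C^i$.

Thus $\ad z:X_{k+j}\to X_k$ is injective for large $k$. Along each residue class modulo $j$ the numbers $\dim X_k$ are then
eventually nonincreasing, hence eventually constant. So there is $N\ge0$ such that this map is bijective for all $k\ge N$.

Now let $\m$ act on the space $\prod_kX_k$ of formal series $y=\sum_k y_k$, and consider the $\m$-submodule
\[
Y=\{y:[z,y]=y\}=\{y:[z,y_{k+j}]=y_k\text{ for all }k\}.
\]
The components $y_N,\dots,y_{N+j-1}$ of $y\in Y$ can be chosen freely, and they determine $y$. So
$Y\simeq X_N\oplus\dots\oplus X_{N+j-1}$ is finite-dimensional. It is nonzero because $\dim X=\infty$.
By Lie's theorem there are $0\ne y\in Y$ and $\chi\in\m^*$ with $[u,y]=\chi(u)y$ for all $u\in\m$.
Since $\chi$ vanishes on $[\m,\m]=\g_{\le-2}$, comparison of degrees gives, for all $k$,
\begin{equation}\label{E}
[\g_{\le-2},y_k]=0,\qquad [v,y_k]=\chi(v)\,y_{k-1}\quad(v\in\g_{-1}).
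\end{equation}
Some $y_k$ with $k\ge N$ is nonzero. By \eqref{T} and \eqref{E}, so are $y_{k-1},\dots,y_0,y_{-1}$.
The element $p=y_{-1}$ satisfies $[\m,p]\subset\C y_{-2}$.
\end{proof}

\begin{rk}
Irreducibility was not used. By \eqref{E}, the element $y_0\in\g_0$ has rank one on $\g_{-1}$ and kills $\g_{\le-2}$.
So we have proved the hard direction of the combined Tanaka--Spencer criterion.

A space of $j$ consecutive components on which a central element acts as the identity goes back to Tanaka
\cite[Lemma 11.4]{T}; see \cite[\S2]{MMN}. There it leads to a contradiction by a trace argument, for $j\geq2$.
The descent by one central element at a time is used in \cite{DZ}. For abelian $\m$ our argument resembles the eigenvalue
method of elimination theory \cite{L}. What we add is to continue the descent through $\g_{-1}$ and to apply Lie's theorem
wherever it stops. This settles both criteria at once, with no commutative algebra.
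\end{rk}

\begin{lemma}\label{L2}
Let $\g$ be transitive, with $\g_0$ irreducible on $\g_{-1}$. If $\dim\g=\infty$, then $\m$ is a Heisenberg algebra.
\end{lemma}

\begin{proof}
Over $\R$ let $\m^c$ be the complexification of $\m$, with conjugation denoted by a bar. It is fundamental,
and the complexification of $\g$ is transitive. Over $\C$ put $\m^c=\m$ and omit all bars.
Let $V$ be the degree $-1$ part of $\m^c$. By irreducibility, the only nonzero complex subspace of $V$
that is invariant under $\g_0$ and conjugation is $V$ itself.

Let $S$ be the set of $p\in V$ for which $L_p=[p,\m^c]$ is a line. As $[p,V]\neq0$ for every nonzero $p\in V$,
these lines have degree $-2$, and $S\ne\emptyset$ by Lemma \ref{L1}. The set $S$ is preserved by conjugation and
by the automorphisms $e^{ta}$ ($a\in\g_0$, $t\in\R$), so it spans $V$. Hence there are $p,q\in S$ with $[p,q]\ne0$,
and then $L_p=L_q=:L$.

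For $a\in\g_0$ and small $t$, the bracket $[e^{ta}p,q]$ is still nonzero, and it lies in both lines $e^{ta}L_p$ and $L_q$.
Thus $e^{ta}L=L$, and so $L$ is $\g_0$-invariant. Therefore the subspace
\[
U=\{v\in V:[v,\m^c]\subset L\}
\]
is $\g_0$-invariant too. It contains $p$, so $V=U+\bar U$ and $[V,\m^c]=L+\bar L$.
It follows that $s=2$ and that $L+\bar L$ is the whole degree $-2$ part of $\m^c$.

If $L=\bar L$, in particular over $\C$, then $\dim\g_{-2}=1$ and we are done.
Otherwise $[U,\bar U]\subset L\cap\bar L=0$, and $U\cap\bar U$ is central, hence zero.
Then $\m^c=\n\oplus\bar\n$ is a direct sum of ideals, where $\n=U\oplus L$ is a complex Heisenberg algebra.
The map $x\mapsto x+\bar x$ is an isomorphism $\n\to\m$ of real graded Lie algebras.
\end{proof}

Lemma \ref{L2} corresponds to \cite[Lemma 2]{K}. The approach through elements of rank one is close to the work of Xie
\cite[Theorem 4.8]{X} and of Kleiner, M\"uller and Xie \cite{KMX}. They assume irreducibility under the whole,
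possibly disconnected, group of graded automorphisms, and obtain quotients of products of Heisenberg algebras.
In our setting the continuity argument leaves only the lines $L$ and $\bar L$.

\begin{example}
The case $L\ne\bar L$ does occur, cf.\ \cite{DR}. Regard the complex Heisenberg algebra of dimension $2r+1$ as real, and take
$\g_0=\mathfrak{csp}(2r,\C)$. This algebra is irreducible on $\g_{-1}=\R^{4r}$, and the prolongation contains all
polynomial holomorphic contact vector fields. This is the reason for our convention on real Heisenberg algebras.
\end{example}

%%%%%
\section{Finite type and prolongation rigidity}\label{S3}

\begin{lemma}\label{L3}
Let $\g$ be transitive, with $\g_0$ irreducible on $\g_{-1}$. If $\dim\g<\infty$ and $\g_1\ne0$, then $\g$ is simple
and $\g_{\ge0}$ is a maximal parabolic subalgebra.
\end{lemma}

\begin{proof}
The $\g_0$-submodule $[[\g_1,\g_{-1}],\g_{-1}]$ of $\g_{-1}$ is nonzero by \eqref{T}, so it equals $\g_{-1}$.
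Let $I$ be a graded ideal of $\g$. By irreducibility there are two cases.
\begin{itemize}
\item[(i)] $I\cap\g_{-1}=0$. Then $I\subset\g_{\le-2}$, by \eqref{T} and induction on the degree.
\item[(ii)] $I\supset\g_{-1}$. Then $I\supset[\g_1,\g_{-1}]$, so the graded ideal $[I,I]$ again contains $\g_{-1}$.
Iterating, we see that $I$ is not solvable.
\end{itemize}

The solvable radical $\rr$ of $\g$ is graded, since it is preserved by the automorphisms that multiply $\g_k$ by $t^k$.
Hence $\rr\subset\g_{\le-2}$. The grading derivation of the semisimple algebra $\g/\rr$ is inner. It is given by an element $Z$
of degree zero, because it kills $Z$. So $Z\in\g_0$ acts as $-1$ on $\g_{-1}$, and therefore as $-k$ on $\g_{-k}$.
Moreover $\g=[\g,\g]+\rr$, and taking degree zero we get $Z\in[\g,\g]$. Thus $Z$ is traceless on the $\g$-module $\rr$:
\[
0=\tr(\ad Z|_\rr)=-\sum_{k\ge2}k\dim(\rr\cap\g_{-k}).
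\]
So $\rr=0$ and $\g$ is semisimple. Each simple ideal of $\g$ is stable under $\ad Z$, hence graded.
It cannot lie in the nilpotent algebra $\g_{\le-2}$, so it contains $\g_{-1}$. Consequently there is only one simple ideal.

Finally, all crossed roots have degree $1$, because $\g_{-1}$ generates $\m$. Hence $\g_{-1}$ is a direct sum of nonzero
$\g_0$-submodules, one for each crossed root $\alpha$, namely the sum of the root spaces of degree $-1$ whose roots involve $\alpha$.
By irreducibility, exactly one root is crossed.
\end{proof}

The statement of Lemma \ref{L3} is classical; in \cite[\S7]{Yt} the simplicity is attributed to Kobayashi--Nagano \cite{KN}
and Ochiai \cite{O}. A similar study of the radical, in a special case, appears in \cite[Theorem 2.7]{AS}.

\begin{proof}[Proof of Theorem \ref{Th2}]
Since $\g_+\ne0$, we have $\g_1\ne0$. If $\dim\g=\infty$, then Lemma \ref{L2} gives (a), and $\m$ is the negative part for
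$(C_r,\p_1)$ as explained in Section \ref{S1}. If $\dim\g<\infty$, then Lemma \ref{L3} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
We apply Theorem \ref{Th2} with $\g_0=\gl(\g_{-1})$. The module $\Lambda^2\g_{-1}$ is irreducible, so its nonzero quotient
$\g_{-2}$ has dimension $\binom n2$. In case (a) this dimension is $1$ or $2$. Thus $n=2$, and $\m$ is the three-dimensional
Heisenberg algebra, which is the negative part for $(B_2,\p_2)$.

In case (b) we argue as in \cite[\S5]{Yt}. The diagonal matrices in $\g_0$ act diagonalizably on $\g$ over the ground field,
because $\g_{-1}$ generates $\m$ and $\g_k\subset\Hom(\g_{-1},\g_{k-1})$ for $k\ge0$. They include the grading element,
so they are their own centralizer in $\g$. Hence they form a split Cartan subalgebra.

The uncrossed simple roots $\alpha_i$ form the chain $A_{n-1}$. If $\alpha$ is the crossed root, then $-\alpha$ is the highest
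weight of the standard module $\g_{-1}$. So $\langle\alpha,\alpha_i^\vee\rangle$ equals $-1$ for one end node of the chain
and $0$ for all other nodes. In other words, $\alpha$ is attached to an end of the chain, and $\alpha$ is short if the new edge
is multiple. A single, double or triple edge gives $(A_n,\p_n)$, $(B_n,\p_n)$ or $(G_2,\p_1)$, respectively.
The first of these is excluded, since its negative part is abelian.
\end{proof}

\begin{rk}
The maximality of the Tanaka prolongation was never used. So Theorem \ref{Th2} holds for every transitive algebra $\g$
with negative part $\m$ in which $\g_0$ is irreducible on $\g_{-1}$.
\end{rk}

%%%%%
\end{document}
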